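\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\Sp}{\mathsf S}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title{Graph Sparsification in One Pass and Optimal Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every graph has a sparsifier with $O(n/\eps^2)$ edges, and such a sparsifier can be written in $O(n\eps^{-2}\log n)$ bits. Beginning with the algorithm of Ahn and Guha, one-pass constructions have needed more memory than this. The smallest overhead known was a factor $\mathrm{poly}(\log\log n)$.

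We remove the overhead. For insertion-only streams of polynomial total weight, we give a randomized polynomial-time algorithm that makes one pass, uses $O(n\eps^{-2}\log n)$ bits, and returns a reweighted subgraph with $O(n/\eps^2)$ edges that is a $(1\pm\eps)$ spectral sparsifier. More precisely, we determine the one-pass space complexity of cut and spectral sparsification up to a constant factor for every $\eps$. For $\eps\ge n^{-1/2}$ it is $\Theta(n\eps^{-2}\log(2\eps^2n))$ bits.
\end{abstract}

\section{Introduction}

A cut sparsifier \cite{BK} is a sparse weighted graph that preserves all cuts of a given graph within a factor $1\pm\eps$. A spectral sparsifier \cite{ST} preserves the entire Laplacian quadratic form. Batson, Spielman and Srivastava \cite{BSS} proved that $O(n/\eps^2)$ edges suffice for both. Ahn and Guha \cite{AG} showed that a cut sparsifier can be built in one pass over an arbitrarily ordered stream of edges. On streams of polynomial length they store $O(n\eps^{-2}\log^2n)$ edges.

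Kelner and Levin \cite{KL} obtained spectral sparsifiers while storing $O(n\eps^{-2}\log n)$ edges; see \cite{KPPS} for the analysis. Cohen-Addad, Woodruff, Xie and Zhou \cite{CWXZ} combined online sampling \cite{CMP} with merge-and-reduce and reached $n\eps^{-2}\log n\cdot\mathrm{poly}(\log\log n)$ bits, the best previous bound that we know. Streams with deletions \cite{KLMMS,LMW} and adaptive inputs \cite{GKPZZ} have also been studied, with polylogarithmic overheads.

In the other direction, any structure that approximates all cuts needs $\Omega(n/\eps^2)$ bits for $\eps\ge n^{-1/2}$ \cite{ACKQWZ}. Carlson, Kolla, Srivastava and Trevisan \cite{CKST} raised this to $\Omega(n\eps^{-2}\log n)$ for $\eps=\omega(n^{-1/4})$. A streaming lower bound of $\Omega(n\eps^{-2}\log(\eps^2n))$ for $\eps=\omega(n^{-1/2})$ follows from work of Liu, Nguyen, Singer and Woodruff \cite{LNSW} on maximum cut. This leaves the question, asked in \cite{CWXZ}, whether building a sparsifier in one pass takes more space than storing one.

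\paragraph{Our Results:} It does not. Let
\[
\Sp(n,\eps)=\begin{cases} n\eps^{-2}\log(2\eps^2n) & \text{if }\eps\ge n^{-1/2},\\
n^2\log\min\{2/(\eps^2n),\,n\} & \text{otherwise.}\end{cases}
\]

\begin{theorem}\label{thm:main}
Fix $c\ge3$ and let $0<\eps<1$. Consider insertion-only streams on $n$ vertices, fixed in advance, whose edges have positive integer weights of total at most $n^c$. There is a one-pass algorithm that uses $O(\Sp(n,\eps))$ bits and polynomial time and, with probability at least $1-n^{-c}$, outputs a reweighted subgraph with $O(n/\eps^2)$ edges that is a $(1\pm\eps)$ spectral sparsifier. Every one-pass algorithm that approximates all cuts within $1\pm\eps$ with probability $2/3$ uses $\Omega(\Sp(n,\eps))$ bits.
\end{theorem}

The space bound includes working memory, and the output goes to a write-only tape. Our contribution is the upper bound. We prove the lower bound only to complete the range of $\eps$.

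\section{Background and Notation}

We identify a weighted graph $G$ with its Laplacian and with the form $G(x)=\sum_e w_G(e)b_e(x)^2$, where $b_{uv}(x)=x_u-x_v$. Its weighted degrees are $\deg_G(u)$. We write $H\in(1\pm\eps)G$ for $(1-\eps)G\preceq H\preceq(1+\eps)G$. Note that $H\preceq G$ implies $\deg_H\le\deg_G$. The coordinate vectors are $\chi_u$, and $M^{+/2}$ is the square root of the pseudoinverse of $M$.

We assume that $n$ is large. ``With high probability'' means with probability $1-n^{-a}$ for any prescribed constant $a$. Other constants may depend on $a$ and $c$.

For a linear functional $\phi$ and a positive semidefinite form $M$, let $\|\phi\|_M^2$ be the least $t$ with $\phi^2\preceq tM$. Thus $\|b_e\|_G^2$ is the effective resistance of $e$. If $c_i>0$ and the $\phi_i$ span a space of dimension at most $r$, then taking a trace shows that
\begin{equation}\label{eq:trace}
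\sum_ic_i\phi_i^2\preceq tM\quad\Longrightarrow\quad\sum_ic_i\|\phi_i\|_M^2\le t\cdot r .
\end{equation}

We use three known theorems.

\begin{theorem}[\cite{BSS}]\label{thm:bss}
For $0<\delta<1$, every graph $G$ has a reweighted subgraph $G'$ with $O(n/\delta^2)$ edges and $(1-\delta)G\preceq G'\preceq G$. It can be found deterministically in polynomial time.
\end{theorem}

\begin{theorem}[Matrix Freedman \cite{Tropp}]\label{thm:freedman}
Let a martingale of symmetric matrices of dimension $n^{O(1)}$ start at $0$. Suppose that its increments have norm at most $R$ and its predictable quadratic variation has norm at most $\sigma^2$. Then with high probability its norm is $O(\sigma\sqrt{\log n}+R\log n)$ at all times.
\end{theorem}

\begin{theorem}[\cite{BBvH,BvH}]\label{thm:free}
Let $X$ be a sum of independent centered symmetric $n\times n$ matrices, each of norm at most $R$. Suppose that $\|\E X^2\|\le\sigma^2$ and that the covariance matrix $\Cov(X)$ of its entries has norm at most $v^2$. Then with high probability
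\[
\|X\|\le2\sigma+O\big(\sqrt{\sigma v}\log^{3/4}n+v\log^{1/2}n+R^{1/3}\sigma^{2/3}\log^{2/3}n+R\log n\big).
\]
\end{theorem}

The last statement combines the Gaussian norm bound of \cite{BBvH} with the edge universality theorem of \cite{BvH}. We need it only for very small $\eps$.

\section{A Semi-Streaming Algorithm}\label{sec:alg}

Let $d$ be an integer, at least a large constant $d_0\ge144$. We aim for error $O(d^{-1/2})$. Call a stream \emph{short} if it has at most $dn\log^8n$ edges, with positive integer weights bounded by $n^{O(1)}$. The central case is a short stream $G$ with $d\le\log^{1000}n$, and we describe it first.

Let $\Lambda=2^h$ be the least power of two that is at least $4d\log^8n$, so that $h=\Theta(\log\log n)$. Whenever a vertex has received $\Lambda$ edges, we replace it by a new copy. At most $2n$ copies arise, and identifying them again preserves spectral approximation. So we may assume that every vertex meets at most $\Lambda$ edges of $G$. Put
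\[
g=2h^5,\qquad\theta=2^{-h^3},
\]
and let $\gamma$ be a power of two of order $n^{-c_1}$, for a large constant $c_1$.

\begin{definition}
A graph $F$ is \textbf{$D$-light}, for $D\in\R_{\ge0}^V$, if $\deg_F\le D$ and $w_F(uv)\le\min(D_u,D_v)/d$ for every edge $uv$.
\end{definition}

Our basic data structure is a \emph{buffer}. It receives at most $\Lambda$ batches, each consisting of at most $2dn$ edges of $G$ with weights in $[w_0,n^{O(1)}]$, where $w_0\ge1/n$. It emits graphs called \emph{chunks}. It can read a graph $H$, which starts empty. The graph $H$ changes only when a chunk $F$ is emitted, and it is then replaced by a reweighted subgraph of $H+F$. The following lemma is proved in Section~\ref{sec:buffer}.

\begin{lemma}\label{lem:buffer}
There is a deterministic buffer with these properties.
\begin{enumerate}
\item[(a)] Each chunk $F$ is $\deg_F$-light and has at most $2dn$ edges, of weight at least $w_0/n$. It shares no edge with $H$, and $H+F$ has girth greater than $g$.
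\item[(b)] If $G_{\rm in}$ is the input so far, $G_{\rm out}$ the sum of the chunks and $R$ the contents of the buffer, then $(1-d^{-1/2})G_{\rm in}\preceq R+G_{\rm out}\preceq G_{\rm in}$. Both $R$ and $G_{\rm out}$ are reweighted subgraphs of $G_{\rm in}$.
\item[(c)] An input of $N$ edges produces at most $N/(dn)$ chunks.
\item[(d)] As long as $H$ has $O(dn)$ edges, the buffer uses $O(dn\log n)$ bits.
\end{enumerate}
\end{lemma}

\begin{definition}
Let $M$ be a graph on the support of $D\in\R^V_{\ge0}$. Let $\Pi$ project onto the eigenvectors of $D^{-1/2}MD^{-1/2}$ with eigenvalue at least $\lambda_0$, where $\lambda_0\in[1/8,1/4]$ is chosen by any fixed rule. The \textbf{high part} of $(M,D)$ consists of the functionals $z_u(x)=(D^{-1/2}\Pi D^{1/2}x)_u$, with $z_u=0$ if $D_u=0$.
\end{definition}

The definition gives
\begin{equation}\label{eq:high}
\sum_uD_uz_u^2\preceq8M .
\end{equation}

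The algorithm uses two buffers, with contents $R_1$ and $R_2$. The first reads a graph that stays empty. The second reads the graph $H$ below.

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{
\textbf{Algorithm 1.} Start with $H$ empty, $D^0=0$ and no marked vertices. Feed the stream to the first buffer in batches of $2dn$ edges. When it emits its $t$-th chunk $F_t$, perform \emph{round $t$}:
\begin{enumerate}
\item Set $D^t=D^{t-1}+\deg_{F_t}$ and $B_t=R_2+H+F_t$. Let $z^t$ and $\hat z^t$ be the high parts of $(F_t,\deg_{F_t})$ and $(B_t,D^t)$.
\item Permanently mark each vertex $u$ with
\[\deg_{F_t}(u)\,\|z^t_u-\hat z^t_u\|^2_{B_t}>\theta\qquad\text{or}\qquad D_u^{t-1}\|\hat z^{t-1}_u-\hat z^t_u\|_{B_t}^2>\theta .\]
\item Feed $F_t$ to the second buffer. Each time it emits a chunk, add the chunk to $H$ and take \emph{steps} until $H$ has fewer than $16n$ \emph{free} edges.
\end{enumerate}
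At the end, apply Theorem~\ref{thm:bss} with $\delta=d^{-1/2}$ to $R_1+R_2+H$ and output the result.}}
\medskip

For an edge $e=uv$ in round $t$, put
\[
\hat\beta_e=b_e-\hat z^t_u+\hat z^t_v,\qquad
\capa_e=\min\big\{D^t_u/d,\ D^t_v/d,\ \theta/\|\hat\beta_e\|_{B_t}^2\big\}.
\]
The edge is \emph{free} if $u$ and $v$ are unmarked and $w_H(e)\le\capa_e/2$.

A \emph{step} chooses a nonempty bipartite set $J$ of free edges such that, in the unweighted graph $J$, every edge has effective resistance at most $1/2$. Orient $J$ from one side to the other, and let $\Pi_J$ be the orthogonal projection onto its cycle space. Multiply a uniformly random column of $\Pi_J$ by $\gamma$ and by a random sign. Round the entries independently and without bias to adjacent multiples of $\gamma^4$, obtaining $\xi\in\R^J$. Add $\xi$ to the weights of $H$, and delete the edges whose weight is now below $\gamma$.

\begin{theorem}\label{thm:error}
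On a short stream with $d_0\le d\le\log^{1000}n$, the output of Algorithm 1 is a reweighted subgraph with $O(dn)$ edges that lies in $(1\pm O(d^{-1/2}))G$ with high probability.
\end{theorem}

\begin{theorem}\label{thm:space}
Under the same assumptions, Algorithm 1 uses $O(dn\log n)$ bits with high probability.
\end{theorem}

Two more theorems remove the restrictions on $d$ and on the length of the stream.

\begin{theorem}\label{thm:large}
For short streams with $d>\log^{1000}n$ there is a one-pass algorithm that, with high probability, uses $O(\Sp(n,d^{-1/2}))$ bits and outputs a reweighted subgraph in $(1\pm O(d^{-1/2}))G$ with $O(dn)$ edges.
\end{theorem}

\begin{theorem}\label{thm:short}
With high probability, and using $O(n\log n)$ bits, a stream $G$ as in Theorem~\ref{thm:main} can be converted online into a short stream that forms a reweighted subgraph in $(1\pm d^{-1/2})G$.
\end{theorem}

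For the upper bound of Theorem~\ref{thm:main}, let $d$ be a large constant times $\eps^{-2}$. Run Theorem~\ref{thm:short} and feed its output to the appropriate algorithm, with independent coins. Abort if the space or time bound is exceeded. Running time and precision are discussed in Section~\ref{sec:arith}.

We outline the proof. A martingale analysis as in \cite{AG,KPPS} loses a factor $\log n$, because at constant average degree some small vertex sets are sampled badly. Merge-and-reduce avoids this loss, but it stores too many edges. We combine the two. An edge whose ends are close in a stored graph can be named by a short path, which takes far fewer than $\log n$ bits. For such edges merge-and-reduce is affordable. The remaining edges form graphs of high girth, and we round these at random while preserving degrees. High girth forces any large eigenvalue of the error to have a spread-out eigenvector, and this removes the logarithm from the martingale bound.

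Several ingredients have earlier sources. Degree-preserving sparsification along cycles is from \cite{CGPSSW}, and the covariance condition in Lemma~\ref{lem:step} is that of sub-isotropic rounding \cite{Bansal}. That local sparsity controls the norm of an independently signed graph was shown in \cite{BL,MOP}. The buffer combines the greedy spanner \cite{ADDJS} with a subtraction rule in the spirit of Misra and Gries \cite{MG}.

\section{Proof of Theorem \ref{thm:error}}

Let $P_t=F_1+\dots+F_t$. The chunks $F_t$ are deterministic. By Lemma~\ref{lem:buffer}(c), each buffer emits at most $\Lambda$ chunks. Let $P'$ be the sum of the chunks emitted so far by the second buffer. During round $t$ we have $P'\preceq P_t$.

We regard each insertion into $H$ as a new edge $e$, with initial weight $w_e^0\ge n^{-2}$ and current weight $w_e$. In the analysis a deleted edge keeps its last weight. At most $\Lambda^2$ such edges meet any vertex. An edge is \emph{active} from the moment it is first chosen for a set $J$.

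\subsection{A Single Step}

\begin{lemma}\label{lem:step}
The set $J$ exists. Given the past, $\E\xi=0$ and $\E\xi\xi^\top\preceq2\diag(\E\xi_e^2)$. After the step, $0\le w_e\le\capa_e$ for $e\in J$. With high probability there are at most $\gamma^{-3}$ steps in total, and these change $\sum_{e\ni u}w_e$ by at most $n\gamma$ for each $u$.
\end{lemma}

\begin{proof}
Take a bipartite set of $8n$ free edges, and repeatedly delete an edge of resistance greater than $1/2$. The number of maximal spanning forests starts at most $\binom{8n}{n}<2^{5n}$. Deleting a bridge leaves it unchanged and happens at most $n$ times. Any other deletion at least halves it, since the resistance of an edge is the fraction of these forests that contain the edge. So at most $6n$ edges are deleted, and the rest form $J$.

The diagonal entries of $\Pi_J$ are one minus the resistances, hence at least $1/2$. Before rounding the covariance is $\gamma^2\Pi_J/|J|$, and rounding adds a nonnegative diagonal matrix. This proves the covariance bound. The bounds on $w_e$ follow because $|\xi_e|\le\gamma\le w_e\le\capa_e/2$ before the step.

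Each step raises $\sum_ew_e^2$ by at least $\gamma^2/2$ in expectation. This sum is at most $n^{O(1)}$, with an exponent independent of $c_1$, so Markov's inequality bounds the number of steps. Finally, a vector in the cycle space sums to zero at each vertex. So only the rounding changes a degree, by at most $n\gamma^4$ per step.
\end{proof}

\subsection{Graphs of High Girth}

Call a vector \emph{local} if it is supported on a ball of radius $h^3$ in $G$.

\begin{lemma}\label{lem:local}
If $F$ is $D$-light and has girth greater than $g$, then every local $x$ satisfies
\[2\sum_{uv}w_F(uv)|x_ux_v|\le\frac3{\sqrt d}\sum_uD_ux_u^2 .\]
\end{lemma}

\begin{proof}
The ball has fewer than $\Lambda^{h^3+1}\le2^{g/2}$ vertices. A graph of minimum degree $3$ and girth greater than $g$ has more than $2^{g/2}$ vertices. By repeatedly removing a vertex with at most two neighbors, we can therefore orient the edges of $F$ inside the ball with out-degrees at most $2$. For an arc $u\to v$ use $2|x_ux_v|\le\sqrt d\,x_u^2+x_v^2/\sqrt d$. The arcs leaving $u$ weigh at most $2D_u/d$ in total, and those entering $v$ weigh at most $D_v$.
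\end{proof}

\begin{lemma}\label{lem:rank}
Let $P$ be a sum of chunks and $D=\deg_P$. Let $M\succeq P/2$ be a graph on the support of $D$, and let $z$ be the high part of $(M,D)$. Then the functionals $x_u-z_u(x)$ with $D_u>0$ span a space of dimension at most $\theta^2n$.
\end{lemma}

\begin{proof}
Let $N$ be the normalized adjacency matrix of $P$ and let $k=h^3$. Summing Lemma~\ref{lem:local} over the chunks shows that $N$ restricted to a ball of radius $k$ has norm at most $3/\sqrt d\le1/4$. Hence $\tr N^{2k}=\sum_u|N^k\chi_u|^2\le n4^{-2k}$, and at most $n4^{-k}=\theta^2n$ eigenvalues of $N$ exceed $1/2$. Since $D^{-1/2}MD^{-1/2}\succeq(I-N)/2$, at most $\theta^2n$ of its eigenvalues are below $1/4$.
\end{proof}

\subsection{Fixed Coordinates for the Error}

Fix a round $t^*$ and write $P=P_{t^*}$. We follow the algorithm to the end of round $t^*$. We stop earlier if $\gamma^{-3}$ steps have been taken, or if a round $t$ begins that violates
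\begin{equation}\label{eq:B}
\tfrac12P_t\preceq B_t\preceq2P_t .
\end{equation}
Lemmas \ref{lem:fixed}--\ref{lem:potential} refer to this stopped process. The functionals $\hat z^t$ depend on time and on the coins. The marking rule lets us replace them by fixed ones. Put $\theta_1=8\Lambda^3\theta$.

\begin{lemma}\label{lem:fixed}
There are deterministic numbers $\bar D_u$ and functionals $\bar z_u$ with these properties.
\begin{enumerate}
\item[(a)] $\sum_u\bar D_u\bar z_u^2\preceq8P$.
\item[(b)] If $u$ is still unmarked after item 2 of round $t$, then $D_u^t\le\bar D_u$.
\item[(c)] Let $e=uv$ be active, let $w\in\{w_e^0,w_e\}$, and put $\beta_e=b_e-\bar z_u+\bar z_v$. Then $w\le\min(\bar D_u,\bar D_v)/d$ and $w\|\beta_e\|_P^2\le\theta_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bar z_u^t=\sum_{s\le t}\deg_{F_s}(u)z_u^s/D_u^t$, taken to be $0$ if $D_u^t=0$, and let $\mu=\sqrt{2\Lambda^3\theta}$. By \eqref{eq:B} we have $\|\cdot\|_P^2\le2\|\cdot\|_{B_s}^2$. Suppose $u$ is unmarked in round $t$. The marking rule and the triangle inequality give, for $s\le t$,
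\[
\sqrt{\deg_{F_s}(u)}\,\|z_u^s-\hat z_u^t\|_P\le\Lambda\sqrt{2\theta},\qquad
\sqrt{D_u^s}\,\|\hat z_u^s-\hat z_u^t\|_P\le\Lambda\sqrt{2\theta}\le\mu .
\]
Since $\sum_{s\le t}\sqrt{\deg_{F_s}(u)}\le\sqrt{\Lambda D_u^t}$, averaging the first bound gives $\sqrt{D_u^t}\,\|\bar z_u^t-\hat z_u^t\|_P\le\mu$. The same holds in earlier rounds, so
\begin{equation}\label{eq:drift}
\sqrt{D_u^s}\,\|\bar z_u^s-\bar z_u^t\|_P\le3\mu\qquad\text{for all }s\le t .
\end{equation}

Condition \eqref{eq:drift} does not involve the coins. Let $t_u$ be the largest $t\le t^*$ that satisfies it, and set $\bar D_u=D_u^{t_u}$ and $\bar z_u=\bar z_u^{t_u}$. Then (b) holds. By convexity and \eqref{eq:high},
\[\sum_u\bar D_u\bar z_u^2\preceq\sum_{s\le t^*}\sum_u\deg_{F_s}(u)(z_u^s)^2\preceq8P,\]
which is (a).

If $u$ is unmarked in round $t$, then $t\le t_u$, and so $\sqrt{D_u^t}\,\|\hat z_u^t-\bar z_u\|_P\le4\mu$. In (c), we have $w\le\capa_e$ in some round in which $u$ and $v$ are unmarked. This gives the first bound, and also $w\|\beta_e\|_P^2\le3(2\theta+32\mu^2/d)\le\theta_1$.
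\end{proof}

From now on $\beta_e$ denotes the vector $P^{+/2}\beta_e$, whose length is $\|\beta_e\|_P$. For an active edge $e=uv$ define
\[
\alpha_e=\frac{\chi_u}{\sqrt{\bar D_u}}-\frac{\chi_v}{\sqrt{\bar D_v}},\qquad
a_e=(\alpha_e,\beta_e)\in\R^V\oplus\R^V,\qquad
\ell_e=|\alpha_e|^2+\frac{|\beta_e|^2}{d\theta_1}.
\]
These depend only on the pair $uv$. We have $|a_e|^2\le\ell_e$, and Lemma~\ref{lem:fixed}(c) gives
\begin{equation}\label{eq:lev}
w_e\ell_e\le3/d,\qquad w_e^0\ell_e\le3/d .
\end{equation}
Sums over $e$ in the rest of this section run over active edges. Put
\[X=\sum_e(w_e-w_e^0)a_ea_e^\top .\]
For $x\in\R^V$, the vector $\tilde x=\big((\bar D_u^{1/2}\bar z_u(x))_u,\,P^{1/2}x\big)$ satisfies $\langle a_e,\tilde x\rangle=b_e(x)$ and $|\tilde x|^2\le9P(x)$. The deleted edges sum to at most $\Lambda n\gamma P$. Therefore
\begin{equation}\label{eq:lift}
\pm(H-P')\preceq(9\|X\|+\Lambda n\gamma)P .
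\end{equation}

Every active edge at $u$ was emitted while $u$ was unmarked. By $P'\preceq P_t$ and Lemma~\ref{lem:fixed}(b),
\begin{equation}\label{eq:deg}
\sum_{e\ni u}w_e^0\le\sum_{F}\deg_F(u)\le\bar D_u,\qquad\text{and hence}\qquad\sum_{e\ni u}w_e\le2\bar D_u ,
\end{equation}
where $F$ runs over the chunks that the second buffer emitted while $u$ was unmarked. Thus $\sum w_e^0\alpha_e\alpha_e^\top\preceq2I$ and $\sum w_e\alpha_e\alpha_e^\top\preceq4I$. Also
\[\sum_{e=uv}w_e^0(b_e-\bar z_u+\bar z_v)^2\preceq2P'+4\sum_u\bar D_u\bar z_u^2\preceq34P .\]
The norm of a positive semidefinite matrix is at most the sum of the norms of its diagonal blocks, so
\begin{equation}\label{eq:U}
\sum_ew_e^0a_ea_e^\top\preceq36I .
\end{equation}

\subsection{A Martingale Bound Without the Logarithm}

Fix a sign, let $\rho=44/\sqrt d$, and define
\[
Y=\pm X-\sqrt d\sum_e\big(w_e^2-(w_e^0)^2\big)\ell_e\,a_ea_e^\top .
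\]
The next lemma holds for every outcome of the coins.

\begin{lemma}\label{lem:spread}
Let $\Pi$ project onto the eigenvectors of $Y$ with eigenvalue above $\rho$. Then $|\Pi a_e|^2\le\ell_e/\ln n$ for every active $e$.
\end{lemma}

\begin{proof}
Write $X$ and $Y$ in blocks according to $\R^V\oplus\R^V$. We first claim that $|x^\top X_{11}x|\le10|x|^2/\sqrt d$ for local $x$. Off the diagonal, use $|w_e-w_e^0|\le w_e+w_e^0$.
\begin{itemize}
\item The active edges still in $H$ form a $2\bar D$-light graph of girth greater than $g$. By Lemma~\ref{lem:local} their weights $w_e$ contribute at most $6|x|^2/\sqrt d$.
\item For the weights $w_e^0$, apply Lemma~\ref{lem:local} to each chunk of the second buffer, with the vector $\bar D^{-1/2}x$ restricted to the vertices unmarked at its emission. By \eqref{eq:deg} the total is at most $3|x|^2/\sqrt d$.
\item The deleted edges and the diagonal contribute $O(n^2\gamma)|x|^2$, by Lemma~\ref{lem:step} and because a nonzero $\bar D_u$ is at least $1/n$.
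\end{itemize}
This proves the claim. By \eqref{eq:lev}, the second term of $Y_{11}$ has norm at most $12/\sqrt d$. So $|x^\top Y_{11}x|\le(\rho/2)|x|^2$ for local $x$.

Fix $u$ and let $v_j=Y_{11}^j\chi_u$ for $j\le h$. This vector is supported within distance $j$ of $u$, so $|v_j|\le(\rho/2)^j$. The coefficient of $a_ea_e^\top$ in $Y$ is at most $2\max(w_e,w_e^0)$ in absolute value. By Lemma~\ref{lem:fixed}(c), each column of $Y_{21}$ therefore has length at most $2\Lambda^2\sqrt{\theta_1/d}$. The support of $v_j$ has at most $\Lambda^{h+1}$ elements, and $\theta_1=2^{-h^3+O(h)}$. Hence $|Y_{21}v_j|\le\frac{\rho}{2\Lambda}|v_j|$.

Viewing $v_j$ as a vector in the first summand, we obtain for $j<h$
\[
\rho|\Pi v_j|\le|\Pi Yv_j|\le|\Pi v_{j+1}|+\frac\rho{2\Lambda}(\rho/2)^j .
\]
Divide by $\rho^{j+1}$ and sum over $j$. This gives $|\Pi\chi_u|\le2^{-h}+1/\Lambda=2/\Lambda$. Consequently
\[|\Pi a_e|^2\le16\Lambda^{-2}|\alpha_e|^2+2|\beta_e|^2\le\ell_e/\ln n.\qedhere\]
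\end{proof}

\begin{lemma}\label{lem:potential}
With high probability, $\lambda_{\max}(Y)=O(d^{-1/2})$ at all times.
\end{lemma}

\begin{proof}
Let $\eta=(\ln n)/\rho$ and $\Phi=\tr e^{\eta Y}$. Initially $\Phi=2n$, and $Y$ changes only in steps. Stop the process also when $\Phi$ exceeds $n^{a+4}$.

Consider one step and an edge $e\in J$. Let $\lambda_i$ be the eigenvalues of $Y$, and let $m_i$ be the squared coordinates of $a_e$ in an eigenbasis. The first two derivatives of $\Phi$ in the direction $a_ea_e^\top$ are
\[
\Phi'_e=\eta\sum_im_ie^{\eta\lambda_i},\qquad
\Phi''_e=\eta\sum_{i,j}m_im_j\frac{e^{\eta\lambda_i}-e^{\eta\lambda_j}}{\lambda_i-\lambda_j},
\]
where the quotient is read as a derivative if $\lambda_i=\lambda_j$. Suppose $\lambda_j\le\lambda_i$. The quotient is always at most $\eta e^{\eta\lambda_i}$, and we use this bound when $\lambda_j>\rho$. If $\lambda_j\le\rho$ and $\lambda_i>2\rho$, it is at most $e^{\eta\lambda_i}/\rho$. If $\lambda_i\le2\rho$, it is at most $\eta n^2$. By Lemma~\ref{lem:spread},
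\begin{equation}\label{eq:hess}
\Phi''_e\le2\Big(\eta|\Pi a_e|^2+\frac{|a_e|^2}\rho\Big)\Phi'_e+2\eta^2n^2|a_e|^4
\le\frac{4\ell_e}\rho\Phi'_e+2\eta^2n^2\ell_e^2 .
\end{equation}

The step adds to $Y$ the matrix
\[\sum_{e\in J}(\zeta_e\xi_e-\sqrt d\,\ell_e\xi_e^2)a_ea_e^\top,\qquad \zeta_e=\pm1-2\sqrt d\,w_e\ell_e ,\]
and $|\zeta_e|\le3/2$ by \eqref{eq:lev}. Since $\Phi$ is convex, its Hessian is positive semidefinite. Taylor's formula and the covariance bound of Lemma~\ref{lem:step} therefore give
\[
\E[\Delta\Phi\mid\text{past}]\le\sum_{e\in J}\E\xi_e^2\Big(-\sqrt d\,\ell_e\Phi'_e+\tfrac94\Phi''_e\Big)+n^{O(1)}\gamma^3 .
\]
The exponent in the remainder is independent of $c_1$, because $\ell_e\le n^2$ and $\Phi\le n^{a+4}$. The expected number of steps is $n^{O(1)}\gamma^{-2}$. So for large $c_1$ the remainders contribute at most $1$ in total.

Since $9/\rho\le\sqrt d$, the bracket is at most $5\eta^2n^2\ell_e^2$ by \eqref{eq:hess}. The expected sum of $\ell_e^2\xi_e^2$ over all steps and edges equals $\E\sum_e\ell_e^2(w_e^2-(w_e^0)^2)$, which is at most $9\Lambda^2n/d^2$ by \eqref{eq:lev}. Thus $\E\Phi\le n^4$ when the process stops. With probability at least $1-n^{-a}$, then, $\Phi$ never exceeds $n^{a+4}$. In that case $\lambda_{\max}(Y)\le(a+4)\rho$ throughout.
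\end{proof}

\subsection{Error Bound for All Rounds}

By \eqref{eq:lev} and \eqref{eq:U},
\[\pm X\preceq Y+3d^{-1/2}(36+\|X\|)I .\]
Applying Lemma~\ref{lem:potential} with both signs gives $\|X\|=O(d^{-1/2})$. By \eqref{eq:lift} there is a constant $C_1$, independent of $d$, such that with high probability
\begin{equation}\label{eq:good}
\pm(H-P')\preceq C_1d^{-1/2}P_{t^*}
\end{equation}
throughout the stopped process.

Call round $t^*$ \emph{good} if \eqref{eq:good} holds throughout that round, and take $d_0\ge4(C_1+1)^2$. As in \cite{AG}, consider the first round that fails. If all rounds before $t^*$ are good, then Lemma~\ref{lem:buffer}(b) gives \eqref{eq:B} for all $t\le t^*$. So the probability that $t^*$ is the first round that is not good is $O(n^{-a})$.

By a union bound, all rounds are good with high probability. Applying Lemma~\ref{lem:buffer}(b) to both buffers gives $R_1+R_2+H\in(1\pm O(d^{-1/2}))G$. This proves Theorem~\ref{thm:error}.

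\section{Proof of Theorem \ref{thm:space}}

\subsection{The Buffer}\label{sec:buffer}

\begin{lemma}\label{lem:peel}
The weights of any graph $Q$ can be lowered to give a $\deg_F$-light graph $F$, in such a way that at most $dn$ weights change. Each nonzero weight of $F$ is a weight that occurs in $Q$.
\end{lemma}

\begin{proof}
The \emph{score} of a vertex is the $d$-th largest weight of its edges to the remaining vertices, or $0$ if it has fewer than $d$ such edges. Repeatedly remove a vertex of least score. Let $s_u$ be the largest score of a removed vertex, up to and including $u$. Set $w_F(uv)=\min\{w_Q(uv),s_u,s_v\}$.

The numbers $s_u$ are nondecreasing in the order of removal, and fewer than $d$ edges from $u$ to later vertices are heavier than $s_u$. So at most $dn$ weights change. Suppose $s_u>0$, and consider the first moment at which the least score was $s_u$. At that moment $u$ had $d$ edges of weight at least $s_u$ to remaining vertices $v$, all of which have $s_v\ge s_u$. Hence $\deg_F(u)\ge ds_u$.
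\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:buffer}]
The buffer holds blocks at levels $0,\dots,h$. A batch becomes a block at level $0$. Two blocks at the same level are replaced by one block at the next level, using Theorem~\ref{thm:bss} with $\delta=1/(2h\sqrt d)$.

After these merges, start with $Q=\emptyset$ and scan the stored edges. Add an edge to $Q$ if its ends are at least $g$ hops apart in $H\cup Q$. If $Q$ reaches $2dn$ edges, apply Lemma~\ref{lem:peel}, subtract $F$ from the blocks, emit $F$, and scan again with $Q=\emptyset$. Otherwise wait for the next batch. After each insertion, merge or emission, round all weights down to $4h$ significant bits, and discard those below $w_0/n$.

Part (a) holds by construction. Each emission removes at least $dn$ stored edges, and merges create none, which gives (c).

No operation increases $R+G_{\rm out}$ except the arrival of a batch. Each block is dominated by the sum of the batches from which it came. So the merges at one level lose at most $\delta G_{\rm in}$ in total. There are at most $4\Lambda$ roundings, and each loses at most $(2\Lambda^{-4}+(h+2)/n)G_{\rm in}$. This gives (b).

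For (d), when a scan ends without an emission, keep the unweighted graph $H\cup Q$ as a \emph{dictionary}. Add the edges of the next batch to it when they arrive. Until the next dictionary is ready, the ends of every stored edge are joined in the dictionary by a path with fewer than $g$ edges. List each block vertex by vertex, and name the other end of each edge by such a path. Every vertex has at most $2^h$ neighbors, so the path takes $O(gh)$ bits. The weight takes $O(h)$ bits.

There are $O(h)$ blocks with $O(dnh^2)$ edges each, for a total of $O(dnh^9)=O(dn\log n)$ bits. The dictionary and $Q$ are stored explicitly in $O(dn\log n)$ bits. Changing the dictionary requires one further copy of the blocks.
\end{proof}

\subsection{The Size of $H$}

Assume that all rounds are good. By \eqref{eq:high} and \eqref{eq:B},
\[
\sum_u\deg_{F_t}(u)(z_u^t-\hat z_u^t)^2\preceq32B_t,\qquad
\sum_uD_u^{t-1}(\hat z_u^{t-1}-\hat z_u^t)^2\preceq80B_t .
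\]
By Lemma~\ref{lem:rank}, both forms have rank at most $2\theta^2n$. By \eqref{eq:trace}, at most $224\theta n$ vertices are marked in each round. So at most $224\Lambda^2\theta n\le n$ edges of $H$ have a marked end.

In round $t$ we have $H\preceq2P_t\preceq4B_t$, and hence $\deg_H\le2D^t$. Therefore
\[\sum_{e\in H}w_e\hat\beta_e^2\preceq2H+4\sum_u\deg_H(u)(\hat z_u^t)^2\preceq72B_t .\]
This form has rank at most $\theta^2n$. Using \eqref{eq:trace} again, the number of edges with $w_e>\capa_e/2$ is at most
\[
2\sum_{e=uv\in H}w_e\Big(\frac d{D_u^t}+\frac d{D_v^t}+\frac{\|\hat\beta_e\|_{B_t}^2}\theta\Big)\le4dn+144\theta n .
\]
When a sequence of steps ends, fewer than $16n$ edges are free. So $H$ then has at most $5dn$ edges, and it never has more than $7dn$.

The algorithm stores the buffers, $H$, $F_t$, the marks, two degree vectors and the table of vertex copies. It also stores $B_{t-1}$ and $B_t$, as copies of its own earlier state. The functionals are evaluated from these when needed. The total is $O(dn\log n)$ bits.

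\subsection{Arithmetic}\label{sec:arith}

These remarks also apply to the next two sections. The matrices used by our algorithms arise from stored graphs by a bounded number of nested products, pseudoinverses, square roots and spectral projections. The relevant condition numbers are $n^{O(1)}$, and we choose $\lambda_0$ at distance $\Omega(1/n)$ from the spectrum. Each such function is then approximated, to any inverse polynomial accuracy, by a Chebyshev expansion of degree $n^{O(1)}$. The expansion can be applied to a vector in polynomial time using $O(1)$ further vectors of $O(\log n)$-bit numbers. So no dense matrix is ever stored.

Threshold tests need only relative accuracy $1+o(1)$, which affects only constants. A column of $\Pi_J$ is computed to accuracy $\gamma^4$, and the random sign keeps the step exactly unbiased. The barrier method of \cite{BSS} uses the same operations and adds one edge at a time. If the step of its upper barrier is enlarged by a factor $1+\delta$, its averaging argument yields an edge whose admissible weights fill an interval of ratio $1+\Omega(\delta)$. So it can write its output directly with $O(h)$-bit weights. This completes the proof of Theorem~\ref{thm:space}.

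\section{Proof of Theorem \ref{thm:large}}

If $d>n^{1.1}$ we store $G$ exactly, in $O(n^2\log n)$ bits. So let $\log^{1000}n<d\le n^{1.1}$. We round the weights independently. At the end we correct the error in those directions of matrix space in which its variance is large. For this we keep a sketch that answers fixed queries accurately, as in \cite{JS,DGLLNSW}.

\subsection{What Is Stored}

Divide the stream into $T\le d^{1/9}$ batches $G_1,\dots,G_T$ of at most $\lceil nd^{0.9}\rceil$ edges. For each batch, store a sparsifier $K_t$ from Theorem~\ref{thm:bss} with $\delta=d^{-3/8}/2$. Let $K=\sum_tK_t$, so that $K\preceq G\preceq2K$. Let $w_e$ be the total weight of the pair $e$, and put
\[A_e=K^{+/2}b_eb_e^\top K^{+/2},\qquad\A y=\sum_ey_eA_e .\]
Thus $\A w\preceq2I$ and $\|A_e\|=\|A_e\|_F=\tr A_e=\|b_e\|_K^2$.

\begin{lemma}\label{lem:query}
With $O(Tnd^{3/4}\log^2n)$ bits we can estimate $\langle Z,\A w\rangle$, for any fixed matrix $Z$, within $2Td^{-3/4}\|Z\|_F$ with high probability.
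\end{lemma}

\begin{proof}
The matrix $N_t=K_t^{+/2}(G_t-K_t)K_t^{+/2}$ satisfies $\|N_t\|_F^2\le nd^{-3/4}$. We use the standard length-squared estimator. Store $\|N_t\|_F$ and $O(\log n)$ groups of $\lceil nd^{3/4}\rceil$ entries of $N_t$, drawn independently with probabilities proportional to their squares.

For a matrix $Z'$ and a drawn entry $(i,j)$, the number $Z'_{ij}\|N_t\|_F^2/(N_t)_{ij}$ has mean $\langle Z',N_t\rangle$ and variance at most $\|Z'\|_F^2\|N_t\|_F^2$. With high probability, the median of the group means has error at most $2d^{-3/4}\|Z'\|_F$. Finally, on the range of $K$ we have $\A w=I+\sum_tJ_tN_tJ_t^\top$, where $J_t=K^{+/2}K_t^{1/2}$ has norm at most $1$. Take $Z'=J_t^\top ZJ_t$.
\end{proof}

We also keep two independent rounded copies of $w$. The copy $f$ has parameter $k=d$, and the copy $f'$ has parameter $k=\sqrt d$. After batch $t$, the \emph{unit} of a pair $e$ that has appeared is the largest power of two not exceeding $1/(k\|b_e\|^2_{K_1+\dots+K_t})$. Units are deterministic and nondecreasing. (With approximate arithmetic, take the running maximum.) We add the batch to the copy and round each coordinate, independently and without bias, to an adjacent multiple of its unit.

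Let $\omega$ be the final unit of $e$ in one of the copies. The final coordinates are independent, and coordinate $e$ has mean $w_e$ and differs from $w_e$ by at most $T\omega$. Its variance is at most $3\omega w_e$. Indeed, a rounding with an unchanged unit contributes at most $\omega$ times the weight just added. A rounding with a new unit $\omega'$ contributes at most $\omega'w_e$ in expectation, and the distinct units sum to at most $2\omega$.

Theorem~\ref{thm:freedman}, with $\sigma^2=6/k$ and $R=T/k$, now gives with high probability
\begin{equation}\label{eq:crude}
\|\A(f-w)\|,\ \|\A(f'-w)\|\le d^{-1/5},\qquad\text{and so}\qquad\A f,\ \A f'\preceq3I .
\end{equation}
Taking traces, each copy contains at most $6kn$ units in total. The same holds after every batch.

The units can be recomputed from the $K_t$. So a copy is a nonnegative integer vector of length at most $n^2$ and sum at most $6dn$. Write its nonzero values, and the gaps between them, in a self-delimiting binary code. By concavity this takes $O(\Sp(n,d^{-1/2}))$ bits. The current batch and all other data take $O(nd^{0.901})$ bits, which is within the same bound because $d\le n^{1.1}$.

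\subsection{Correcting the Weights}

Let $\omega_e$ be the final unit for $f$, so that $\omega_e\|A_e\|_F\le1/d$. Let $\lambda=d^{-1.1}$. On the space of symmetric matrices define the positive semidefinite operators
\[
\Sigma_0(Z)=\sum_e\omega_ew_e\langle A_e,Z\rangle A_e,\qquad
\Sigma(Z)=\sum_e\omega_ef'_e\langle A_e,Z\rangle A_e .
\]
Apply Theorem~\ref{thm:freedman} to $\Sigma-\Sigma_0$ conjugated by $(\Sigma_0+\lambda)^{-1/2}$. Here $R\le Td^{-0.4}$ and $\sigma^2\le3d^{-0.4}$. So with high probability $\Sigma_0\preceq2(\Sigma+\lambda)$. Fix an $f'$ that satisfies this and its part of \eqref{eq:crude}. The error $E=\A(f-w)$ then has
\begin{equation}\label{eq:cov}
\Cov(E)\preceq3\Sigma_0\preceq6(\Sigma+\lambda).
\end{equation}

For $e$ in the support of $f'$, put $Z_e=\omega_e(\Sigma+\lambda)^{-1}A_e$ and $c_e=\langle Z_e,E\rangle$. The matrix $Z_e$ is a combination of the $A_{e'}$ with $f'_{e'}>0$. It is therefore found from a linear system with $O(n\sqrt d)$ unknowns. We have $\|Z_e\|_F\le d^{0.1}$, and $Z_e$ is independent of the entries drawn in Lemma~\ref{lem:query}. That lemma gives estimates $\tilde c_e$ with
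\[|\tilde c_e-c_e|\le2Td^{-0.65}\le d^{-1/2}.\]
By \eqref{eq:cov}, $\Var c_e\le6d^{-0.9}$, and $c_e$ is a sum of independent centered terms of size at most $Td^{-0.9}$. So $|c_e|\le d^{-2/5}$ with high probability.

With $\pi=d^{-1/3}$, output the weights
\[w^*_e=(1-\pi)(f_e-\tilde c_ef'_e)+\pi f'_e .\]
They are nonnegative, and they are supported on $O(dn)$ edges of $G$. Since $\sum_ec_ef'_eA_e=\Sigma(\Sigma+\lambda)^{-1}E$, we get from \eqref{eq:crude} that
\[
\|\A(w^*-w)\|\le\|X\|+3d^{-1/2}+\pi d^{-1/5},\qquad\text{where }X=\lambda(\Sigma+\lambda)^{-1}E .
\]

The operator $\lambda(\Sigma+\lambda)^{-1}$ contracts the Frobenius norm. So $X$ is a sum of independent centered matrices of norm at most $T/d\le d^{-8/9}$. By \eqref{eq:cov}, $\|\Cov(X)\|\le6\lambda$ and $\Cov(E-X)\preceq6\Sigma$.

The expected square of a centered symmetric matrix is a monotone linear function of its covariance. As $\omega_eA_e^2\preceq A_e/d$, we obtain
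\[\E E^2\preceq\tfrac3d\A w\preceq\tfrac6dI,\qquad\E(E-X)^2\preceq\tfrac6d\A f'\preceq\tfrac{18}dI ,\]
and hence $\E X^2\preceq(48/d)I$. Since $\log n\le d^{0.001}$, Theorem~\ref{thm:free} gives $\|X\|=O(d^{-1/2})$ with high probability. As $K\preceq G$, this proves Theorem~\ref{thm:large}.

\section{Proof of Theorem \ref{thm:short}}

Shortening the stream by online sampling is the first stage of \cite{CWXZ}. Here the sampling probabilities must not depend on the coins of the algorithm that receives the sample, because Theorem~\ref{thm:error} assumes a fixed stream. We therefore compute them by a separate procedure.

Let edge $i$ have weight $w_i$ and functional $b_i$, and let $G_i$ now denote the first $i$ edges. To \emph{sample at rate $q$} is to keep an edge with probability $p$, the least power of two that is at least $\min(1,q)$, and to divide its weight by $p$. Theorem~\ref{thm:freedman} gives a number $\nu=O(\log n)$ with the following property, for every $0<\delta\le1$.
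\begin{itemize}
\item[($*$)] Let a fixed form $M$ dominate a fixed sequence of edges, which are sampled at rates that may depend on the past. With high probability, as long as the rates are at least $\nu w_i\|b_i\|_M^2/(8\delta^2)$, the sampling error lies between $-\delta M$ and $\delta M$.
\end{itemize}
It suffices to compute numbers $\tau_i$ online with
\begin{equation}\label{eq:tau}
\tau_i\ge w_i\|b_i\|_{G_i}^2,\qquad\sum_i\tau_i=O(n\log^6n).
\end{equation}
Sampling at rate $\nu d\tau_i$ then gives error $d^{-1/2}$ and keeps $O(dn\log^7n)$ edges with high probability. The weights are integers bounded by $n^{O(1)}$, since $\tau_i\ge n^{-c}$.

Let $S_0$ be a spanning star with weights $1/n$, and put $G_i^+=G_i+S_0$. The minimum of $G_i(x)$ subject to $b_i(x)=1$ is at least $1$. It is attained at some $x\in[0,1]^V$, where $S_0(x)\le1$. Hence $\|b_i\|^2_{G_i}\le2\|b_i\|^2_{G_i^+}$.

The procedure works in phases, and each phase produces a graph with $O(n)$ edges. Let $\Gamma$ be the multigraph formed by $S_0$ and the graphs from earlier phases. We store only a maximum-weight spanning tree $S$ of $\Gamma$, which can be updated as edges are added. Let $B=\kappa S$, where $\kappa=O(\log^4n)$ is chosen below. A phase starts with an empty graph $W$ and a fresh copy of Algorithm 1, with a constant $d$ that gives error at most $1/2$. On edge $i$ it does the following.
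\begin{enumerate}
\item Compute $x_i=w_i\|b_i\|_{B+W}^2$ and report $\tau_i=\min(1,16\kappa x_i)$.
\item Sample the edge into $W$ at rate $\nu x_i$, as in \cite{CMP}. Call the probability used $p_i$.
\item Independently, sample the edge at rate $\nu\tau_i$ into the copy of Algorithm 1.
\end{enumerate}
The phase ends when $W$ has $n$ edges, and the output of the copy is then added to $\Gamma$. The input of a copy does not depend on its own coins. The space used is $O(n\log n)$ bits.

Let $T_0=\lceil6(c+2)\nu\ln n\rceil+1$. For a given phase, let $A$ be the graph $G^+_i$ at its start, and let $C_i$ consist of its edges up to edge $i$. We write $\det$ for the determinant of a Laplacian with one row and column removed, which is the weighted number of spanning trees.

\begin{lemma}\label{lem:phase}
Consider one of the first $T_0$ phases, and suppose that $\frac14A\preceq\Gamma\preceq4A$. With high probability its numbers $\tau_i$ satisfy the inequality in \eqref{eq:tau} and sum to $O(\kappa n)$. Moreover, if the phase is completed at edge $j$, then $\det G_j^+\ge e^{n/(6\nu)}\det A$.
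\end{lemma}

\begin{proof}
For each $j$, apply ($*$) with $M=B+C_j$ and $\delta=1/2$. Until the error bound is first violated we have $B+W\preceq2M$, so the rates are large enough. Thus after every edge $j$,
\[B+W\preceq2(B+C_j)\preceq8\kappa G_j^+ .\]
This gives the inequality in \eqref{eq:tau}. The process $\exp(\frac12\sum_ip_i-|W|)$ is a supermartingale, where $|W|$ counts edges. So $\sum_ip_i\le3n$ with high probability. Since $\tau_i\le16\kappa p_i$, the bound on the sum follows.

Each edge added to $W$ multiplies $\det(B+W)$ by $1+x_i/p_i\ge1+1/(2\nu)$. So a completed phase has $\det(B+W)\ge e^{n/(3\nu)}\det B$. The determinant is affine in each edge weight. Hence, for fixed $j$, the value of $\det(B+W+C_j-C_i)$ after edge $i\le j$ is a martingale. By Markov's inequality and a union bound over $j$, with high probability a phase completed at $j$ has
\[\det(B+C_j)\ge n^{-O(1)}e^{n/(3\nu)}\det B .\]

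The graph $\Gamma$ has $N=O(T_0n)$ edges, and $S$ maximizes the product of weights among its spanning trees. A spanning tree of $4\Gamma+\kappa S$ that uses $k$ edges from $4\Gamma$ therefore has weight at most $(4/\kappa)^k\det B$. So
\[
\frac{\det(A+B)}{\det B}\le\sum_k\binom Nk\binom nk\Big(\frac4\kappa\Big)^k\le\exp\big(4\sqrt{nN/\kappa}\big)\le e^{n/(8\nu)},
\]
if $\kappa$ is a large constant times $T_0\nu^2$. Adding the edges of $C_j$ one at a time, and using that resistances only decrease when $B$ is added, we conclude that
\[
\frac{\det(A+C_j)}{\det A}\ge\frac{\det(A+B+C_j)}{\det(A+B)}\ge\frac{\det(B+C_j)}{\det(A+B)}\ge e^{n/(6\nu)}.\qedhere
\]
\end{proof}

We apply the lemma to the phases in order. By ($*$) with $M=G_j$, the edges kept in item 3 up to any time $j$ lie in $(1\pm\frac12)G_j$. Each phase keeps $O(n\log^5n)$ of them, which is a short stream. So Theorems \ref{thm:error} and \ref{thm:space} apply to the copy, and $\frac14A\preceq\Gamma\preceq4A$ holds again for the next phase.

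Finally, $\ln\det G_i^+$ grows by at most $(c+2)n\ln n$ over the whole stream. So there are at most $T_0$ phases, and $\sum_i\tau_i=O(T_0\kappa n)=O(n\log^6n)$. This proves Theorem~\ref{thm:short}.

\section{Space Lower Bounds}

We finish the proof of Theorem~\ref{thm:main} with a variant of the rigidity argument of \cite{CKST}.

\begin{theorem}
Let $0<\eps<1$. A sketch that approximates all cuts within $1\pm\eps$ with probability $2/3$, for all graphs with integer weights of total at most $n^3$, needs $\Omega(\Sp(n,\eps))$ bits.
\end{theorem}

\begin{proof}
By fixing the coins, it suffices to find $2^{\Omega(\Sp(n,\eps))}$ graphs no two of which admit the same answers. If $\eps>1/200$, take all maximum matchings on the vertex set. They are told apart by their zero cuts.

Otherwise let $k=\lfloor n/2\rfloor$. For $q\ge2$, the Gilbert--Varshamov bound gives $q^{\Omega(kb)}$ arrays in $[q]^{k\times b}$, any two of which differ in at least $kb/4$ positions. We turn each array into the $k\times k$ weight matrix of a bipartite graph with weights at most $W$.
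\begin{itemize}
\item If $\eps\le1/(400\sqrt k)$, let $b=k$ and $q=W=\min\{\lfloor1/(200\eps\sqrt k)\rfloor,n\}$. The array itself is the weight matrix.
\item Otherwise let $b=\lfloor\min\{(200\eps)^{-2},k/2\}\rfloor$, $q=\lfloor k/b\rfloor$ and $W=1$. Each row has $b$ blocks of $q$ columns, and each symbol places a single $1$ in its block.
\end{itemize}
In both cases $kb\log q=\Omega(\Sp(n,\eps))$ and $\eps W\sqrt b\le1/200$.

The difference $M$ of two such matrices has at least $k/8$ rows of length at least $\sqrt{b/8}$. By Khintchine's inequality there are sign vectors $x,y$ with $x^\top My\ge k\sqrt b/32$. So the two graphs differ by at least $k\sqrt b/64$ on one of the cuts $(x,y)$ and $(x,-y)$. Every cut has value at most $kbW$, and $2\eps kbW<k\sqrt b/64$. No answer for this cut is valid for both graphs.
\end{proof}

\section{Conclusion and Open Problems}

Up to a constant factor, a spectral sparsifier with $O(n/\eps^2)$ edges can be built in one pass with the memory needed just to record approximate cut values. This holds for every $\eps$. The constants in our proof are very large, and so is the degree of the polynomial running time. It would be interesting to obtain the same space with polylogarithmic update time.

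Our analysis needs randomness and a stream fixed in advance. We do not know whether the bound can be met deterministically or against an adaptive adversary. Also, our buffers hold more than $O(n/\eps^2)$ edges, in compressed form. It remains open whether an algorithm can do as well while holding only $O(n/\eps^2)$ edges at every moment.

\end{document}
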